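# Exact Striped Ground States of the Classical Lattice Coulomb Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically all ground states of the Coulomb gas on the square lattice at fillings $f=7/20$, $5/14$ and $2/5$, for every lattice size that admits them. At the first two fillings they are periodic stripes with half-filled diagonal channels, whose existence as ground states had been disputed on numerical grounds. At a small distance $\delta$ from any of these fillings, or from $1/3$ or $1/2$, the local order survives outside a fraction $O(|\delta|)$ of the sites. The energy per site has a cusp $(q_*/4)|\delta|\ln(1/|\delta|)$, with defect charge $q_*=1/2$ for the channel states and $q_*=1$ otherwise. The proposed sequences of channel states accumulating at $1/3$ and $2/5$ are not ground states sufficiently close to these fillings.

---

Repelling particles confined to a lattice usually cannot adopt their preferred spacing, and the resulting order depends delicately on their density. On a line, the ground states are known for convex repulsion [1]. In the plane, proofs are available mainly for rapidly decaying interactions [2], for half filling, or for small tori [3,4].

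The lattice Coulomb gas (LCG) is a basic example with long-range forces. It describes the vortices of a Josephson junction array with $f$ flux quanta per plaquette [5]. Such vortex patterns have recently been imaged directly [6].

For the related frustrated XY model, Halsey constructed states of completely filled and empty diagonals [7]. Gupta, Teitel and Gingras found partially filled diagonals, or channels, in simulations of the LCG [8]. Lee, Lee and Kim concluded from Monte Carlo data that periodic combinations of four striped patterns describe the range $1/3<f\lesssim0.425$ [9]. Rademaker *et al.* later reported that, for this interaction, channel states have higher energy than plain stripes [10], whereas Penner *et al.* again obtained channel states [11]. These conclusions rest on simulations or on comparisons among candidates. To our knowledge, neither a channel state nor the $f=2/5$ state has been proved optimal.

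In this paper we prove that channel ground states exist, show that their local order persists over intervals of $f$, and identify fillings where the description of Ref. [9] must fail. No numerical input is used. We complete a square in the energy, as Korshunov did for half-integer charges [4], and rearrange the local part into nonnegative terms, as in the method of $m$-potentials [12]. The new ingredient for the channel states is a trial potential that depends nonlinearly on the nearby occupations.

Consider a periodic $L\times L$ lattice with $N=L^2$ sites, occupations $n_x\in\{0,1\}$, and $N_1=fN$ particles. Let $A$ be the adjacency matrix, $K=4-A$, and $Q=n-f$. In the normalization of Ref. [9],

$$
\mathcal H=\frac12\sum_{x,y}Q_xG(x-y)Q_y=\pi\langle Q,K^{-1}Q\rangle\equiv\pi N\varepsilon . \tag{1}
$$

Here $K^{-1}$ acts on functions of zero mean. In local arguments we extend configurations periodically to the infinite lattice.

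Write 1, 0 and p for a filled diagonal, an empty diagonal and a channel. The four patterns of Ref. [9] are I = (010), II = (01010), III = (010p010) and IV = (01010p01010). An *ideal state* at filling $f_0$ repeats the unit listed below, in either diagonal orientation. Each channel is alternately occupied and empty, and the phases of different channels are independent.

| $f_0$ | unit | $\varepsilon_0$ | number of states | $q_*$ |
|---|---|---|---|---|
| 1/3 | I | 1/27 | 6 | 1 |
| 7/20 | I III | 5/128 | $20\cdot2^{L/10}$ | 1/2 |
| 5/14 | III | 31/784 | $14\cdot2^{L/7}$ | 1/2 |
| 2/5 | II | 1/25 | 10 | 1 |
| 1/2 | (01) | 1/32 | 2 | 1 |

Let $L$ be any size for which $f_0N$ is an integer, and put $f=f_0+\delta$. Fix a radius $R$. Call a site *irregular* if the configuration within distance $R$ of it agrees with no ideal state, and let $\beta$ be the fraction of irregular sites. Positive constants $c,C$ may depend on $R$, but not on $L$ or $\delta$. Our results are as follows.

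**(i)** *At $\delta=0$ the ground states are exactly the ideal states, and $\varepsilon=\varepsilon_0$.*

**(ii)** *For all sufficiently small $|\delta|$, every configuration obeys*

$$
\varepsilon\ge\varepsilon_0+\frac{q_*}{4\pi}|\delta|\ln\frac1{|\delta|}-C|\delta|+c\beta , \tag{2}
$$

*while*

$$
\min\varepsilon\le\varepsilon_0+\frac{q_*}{4\pi}|\delta|\ln\frac1{|\delta|}+C|\delta| . \tag{3}
$$

*In particular, every ground state has $\beta=O(|\delta|)$.*

**(iii)** *For $f_0=1/3$ or $2/5$, every stacking of the patterns I–IV, in any order and with any occupation of the channels, obeys*

$$
\varepsilon\ge\varepsilon_0+c|\delta|^{2/3}-C|\delta| . \tag{4}
$$

*Hence none is a ground state for $0<|\delta|<\delta_0$, where $\delta_0>0$ is independent of $L$.*

The cases $1/3$ and $1/2$ of (i) are elementary and are included for use in (ii) and (iii).

We start with (i). Call a quantity *local* if a translation-invariant rule computes it from the occupations within a fixed distance. For a local potential $\phi$, define the residual charge $\rho=n-f_0-K\phi$, whose mean is $\delta$. Completing the square gives

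$$
N\varepsilon=2\langle\phi,Q\rangle-\langle\phi,K\phi\rangle+\langle\rho-\delta,K^{-1}(\rho-\delta)\rangle . \tag{5}
$$

For each $f_0$ we shall find $\phi$, a constant $\gamma$, and a local $\sigma_x\ge0$ such that

$$
2\langle\phi,n-f_0\rangle-\langle\phi,K\phi\rangle=N(\varepsilon_0+\gamma\delta)+\sum_x\sigma_x . \tag{6}
$$

We shall also show that, on the infinite lattice, $\sigma\equiv\rho\equiv0$ holds precisely for ideal states. These two facts prove (i).

Let $d=An$ count occupied neighbors and $g=4-d$ empty ones. A *pair* is a bond with both ends occupied, and $N_2$ is the number of pairs. An *empty bond* has both ends empty. A pair *flanks* an empty bond if they are opposite sides of a plaquette. A *leaf* is an empty site with $d=3$.

On each side of an unflanked empty bond $xy$, at least one of the two facing sites is empty. Therefore

$$
g_x+g_y\ge4 . \tag{7}
$$

For the same reason, in the absence of pairs, a connected cluster of empty sites that all have $d=2$ turns alternately left and right. Such a *staircase* consists of two adjacent empty diagonals and is bordered by two filled ones.

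For $f_0=1/2$ or $1/3$, take $\phi=n/\lambda$ with $\lambda=8$ or $6$. The left side of (6) is $(4N_1+2N_2)/\lambda^2$, so $\sigma$ counts pairs. Without pairs, $\rho\equiv0$ says that every empty site has $d=4$ or $d=2$, respectively. This gives the checkerboard or pattern I.

For $f_0=2/5$, take $\phi=(6n+d)/20$. This choice interpolates $K^{-1}$ at the two eigenvalues present in pattern II, as in linear programming bounds [13]. The left side of (6) is $(W-64N_1)/400$, where

$$
W=\langle n,(28A+8A^2+A^3)n\rangle=56N_2+8\sum_xd_x^2+2\sum_{\text{bonds}}d_xd_y .
$$

Insert $d_x^2=4d_x-d_xg_x$ and write $\sum d_xg_x$ as a sum over bonds. There are $2N-4N_1+N_2$ empty bonds, so $W=224N_1-48N+2X$, with

$$
X=\sum_{\text{empty bonds}}(g_xg_y-4)+\sum_{\text{pairs}}\Big(16+d_xd_y-{\sum_z}'g_z\Big). \tag{8}
$$

The primed sum runs over the empty sites among the six neighbors of the pair. It remains to rearrange $X$ into nonnegative terms.

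By (7), an unflanked bond has a negative term only if $(g_x,g_y)=(1,3)$, and the term is then $-1$. The occupied neighbor of $y$ lies opposite $x$, so $y$ determines $x$. Let this bond borrow $1/2$ from each of the other two empty bonds at $y$. If such a bond is unflanked, its far end has $g\ge2$. Its term is then at least 2, and it lends at most 1.

Divide the term of each flanked bond, less its loans, equally among its flanking pairs. Each pair starts with at least 17. Each of its two end neighbors contributes at least $-3$, as does a side on which the two sites are not both empty. A side formed by an empty bond $xy$ contributes as follows.

- If the bond is flanked twice, then $g_x,g_y\le2$, and the contribution is $(g_xg_y-4)/2-g_x-g_y\ge-4$.
- If it is flanked once, the contribution is $(g_x-1)(g_y-1)-5$, less the loans. This is at least $-5$, except that it may be $-11/2$ for $(1,3)$.

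In the exceptional case, an end neighbor of the pair touches another occupied neighbor of the leaf, so that end contributes at least $-2$. Every pair thus retains at least $\min(17-10-6,\ 17-11-5)=1$. This proves (6), and $\sigma\equiv0$ excludes pairs.

Now $20\rho=Ad+2d-4n-8$. Without pairs, $\rho=0$ at an empty site says that its empty neighbors have average $g=2$. By (7) there are no leaves, so every empty site has $d=4$ or lies on a staircase. At a particle, $\rho=0$ requires two neighbors of each kind. This forces pattern II, for which indeed $X=0$ and $\rho\equiv0$.

We turn to the channel states. Both fillings are treated together, and $\{a,b\}$ means $a$ for $f_0=5/14$ and $b$ for $f_0=7/20$. We need some names for local environments.

- A *vacancy* is an empty site whose four neighbors are leaves. A leaf not adjacent to a vacancy is *stray*.
- With a vacancy at the origin, its *corners* $(\pm1,\pm1)$ and its *tips* $(\pm2,0),(0,\pm2)$ are occupied.
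- Each of its eight *knight sites* $(\pm2,\pm1),(\pm1,\pm2)$ touches one corner and one tip. An empty knight site with $d=2$ is a *halo* site.
- An empty site is *low* if $d=1$ or $2$. It is *straight* if $d=2$ and its occupied neighbors are opposite. It is *flat* if it is straight or has $d=1$. Halo sites are never flat.

Set

$$
\kappa=\{9,13\},\quad b=\{20,28\},\quad s=4\kappa+b,\quad \mu=\{58,134\},
$$

$$
v=\{3,2\},\quad \eta=\{0,1\},\quad t=\{2,5\},\quad w=\{6,10\},
$$

so that $f_0=b/s$. The trial potential is $\phi=(\kappa n+\theta)/s$. On empty sites, $\theta$ equals $-v$ if $d=0$, $t$ if $d=3$, and $w$ if $d=4$. It equals $\eta$ on halo sites and $0$ on other low sites. On a particle belonging to a pair, $\theta=t$. On an isolated particle, $\theta$ is the mean of its four neighboring values.

Expand the left side of (6) and use $\sum_{\rm empty}(d_x-2)+2N_2=6N_1-2N$. The result is

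$$
s^{-2}\big[4\kappa^2N_1+\mu(6N_1-2N)+Y\big], \tag{9}
$$

where

$$
Y=(2\kappa^2+4\kappa t-2\mu)N_2+\sum_{\rm empty}\big[2\theta_x(\kappa d_x-b)-\mu(d_x-2)\big]-\sum_{\rm bonds}(\theta_x-\theta_y)^2 . \tag{10}
$$

At $f=f_0$ the first two terms of (9) equal $N\varepsilon_0$. We regard the last sum in (10) as a cost for each bond, and the other terms as the following credits.

| | pair | $d=0$ | $d=1$ | halo | other $d=2$ | leaf | $d=4$ |
|---|---|---|---|---|---|---|---|
| 5/14 | 118 | 236 | 58 | 0 | 0 | −30 | 76 |
| 7/20 | 330 | 380 | 134 | −4 | 0 | −24 | 212 |

We show that local transfers pay all the costs and leave nonnegative balances. These balances, divided by $s^2$, define $\sigma$. In this argument, a site specified by its value of $d$ is understood to be empty. Put

$$
D=\{19,53\},\quad F=\{8,25\},\quad P=\{5,18.75\},\quad u=\{2,8\},\quad \tau=\{3,8\},\quad h=6\eta .
$$

1. A site with $d=4$ gives $D$ to each neighbor. Whenever it is a knight site, an amount $\tau$ of its gift to the corner goes to the tip instead. A corner of two vacancies has only leaves as neighbors, so every gift is at least $D-\tau$.

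2. A flat site gives $F$ to each occupied neighbor.

3. A vacancy takes over the credits of its leaves and pays for its four bonds. This leaves $\{16,88\}=4(2u+h)$. For each of its halo sites, it gives $u$ to the adjacent corner and spends $h$ on that site's negative credit and its bonds to low sites. It gives $u$ to each tip, except that it collects $h$ from a tip lying between two of its halo sites. It thus spends at most $2u+h$ per tip.

4. Each particle pays for its own bonds. Any shortfall of an isolated particle is shared equally by the adjacent stray leaves. Any shortfall of another particle is shared equally by its pairs.

5. Draw an *arrow* from each stray leaf or straight site to each of its empty neighbors. The arrow of a stray leaf carries a bill for its negative credit, its empty bond, and its payments under rule 4. Each arrow of a straight site carries a bill $F$, which covers rule 2. If the bond is unflanked, the site at the head pays. Otherwise the flanking pairs share the bill equally.

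6. A site with $d=0$ pays for its bonds to low sites, at most 9 each.

These rules assign every nonzero bond cost. We must check the isolated particles, the heads of arrows, and the pairs.

We claim that *an isolated particle has no shortfall if it has a flat neighbor or has no stray neighbor, and otherwise lacks at most $P$ per adjacent stray leaf.* Suppose it has $z$ low neighbors, $i$ leaves, and $j$ neighbors with $d=4$. Its four bonds cost

$$
V\le V_0=\tfrac14\big[t^2iz+w^2jz+(w-t)^2ij\big]. \tag{11}
$$

Indeed, $V_0$ is the cost with halo values replaced by 0. This replacement cannot lower the cost, because a particle next to a halo site also touches a leaf, and $t/3\ge\eta/2$. The quantity $V_0-jD$ is negative for $j\ge2$. Its only positive values are these:

| $(i,j)$ | (1,0) or (3,0) | (2,0) | (0,1) | (1,1) |
|---|---|---|---|---|
| 5/14 | 3 | 4 | 8 | 5 |
| 7/20 | 18.75 | 25 | 22 | 15.75 |

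First, let the particle be a tip between two halo sites. Its fourth neighbor is then flat, and $V+h=\{3,20.75\}\le F$.

Second, let it be a corner, and consider its two knight neighbors.

- If one has $d=4$, both have $d\ge3$. Then $V=\{12,18.75\}$ for $j=1$ and $V=\{16,25\}$ for $j=2$. Both values are strictly below $j(D-\tau)$.
- If both are leaves, $V=0$.
- If both are low, they are halo sites and $V=(t-\eta)^2=2u$.
- If one is low and one is a leaf, their other common neighbor is empty and is not a vacancy. The leaf is therefore stray, and $V\le P$.

In all other cases the particle receives at least $jD$, plus $u$ for each adjacent leaf that is not stray. A flat neighbor covers every entry of the table. If there is a stray neighbor, the relevant entries are at most $P$, except for the entry 25. That one is either shared by two stray leaves or reduced to $25-8<P$.

Suppose finally that no neighbor is flat or stray. Each neighbor that is not low then has both of its sites diagonal to the particle occupied. If $z=3$, the middle low neighbor would be flat. If two opposite neighbors are not low, then $z=0$. Only the entries (2,0) and (1,1) remain, with the two neighbors that are not low in perpendicular directions. For (2,0), both low sites are halo sites and $V=2u$. For (1,1), the site with $d=4$ is a knight site, so the particle receives an extra $u+\tau=\{5,16\}$. This proves the claim.

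Next consider an unflanked arrow $x\to y$. The two sites beside $x$ are occupied, so the two beside $y$ are empty. Thus $d_y\le1$, and by definition $y$ is not a vacancy.

- If $d_y=1$, its occupied neighbor lies opposite $x$, so it pays for only one arrow. Its total expense is at most $F+\{30,24\}+t^2+3P=\{57,130.25\}$.
- If $d_y=0$, an adjacent leaf costs at most $\{30,24\}+(t+v)^2+3P=\{70,129.25\}$. Any other neighbor costs at most $9+F$. With at most two leaves, the total is at most $\{174,326.5\}$.
- If $d_y=0$ and there are three leaves, the fourth neighbor is straight. Two of the nine possible payments by the leaves then vanish, because the particles concerned touch this flat site. The total is at most $3\{55,73\}+7P+v^2+F=\{217,379.25\}$.

In every case the expense is strictly below the credit.

A flanked arrow has a bill of at most $\{30,24\}+t^2+2P=\{44,86.5\}$, since its head has $d\ge1$ and its tail touches a particle that is not isolated. If a bond carries arrows in both directions, it is flanked twice. A pair therefore pays at most this amount on each of its two sides.

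Each particle of a pair lacks at most $3t^2$. Its bonds to low sites cost at most $t^2$ each, and its bonds to sites with $d=4$ cost $(w-t)^2\le D-\tau$. Its other bonds cost nothing. If it owes $h$ under rule 3, its expense is $2(t-\eta)^2+h\le3t^2$. A pair thus spends at most $\{112,323\}$, again strictly below its credit. This completes the proof of (6).

Now suppose $\sigma\equiv0$. The strict inequalities exclude pairs, sites with $d=1$, and sites with $d=0$ other than vacancies. There are then no arrows, and hence no stray or flat sites.

Sites with $d=4$ are also absent. A corner adjacent to such a site would keep a positive balance, so the site is not a knight site. An adjacent particle with $j\ge2$ would also keep a positive balance. An adjacent particle with $j=1$ would have two low neighbors in the perpendicular directions, which would make its last neighbor flat.

Only vacancies, their leaves, and staircases remain. The residual charge $\rho$ vanishes automatically on particles and vacancies. On a leaf it vanishes precisely when

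$$
\sum_{\text{occupied neighbors}}\theta=2t+\eta . \tag{12}
$$

Without staircases this sum would be $3t$. Hence $\rho\equiv0$ requires a staircase, and with it a filled diagonal.

The diagonal next to a filled one is empty. If it contains a site with $d=2$, it belongs entirely to a staircase. Otherwise it consists of leaves, and it is followed by an alternating channel, another diagonal of leaves, and a filled diagonal. By induction, the configuration consists of filled diagonals separated by gaps (00) or (0p0). Equation (12) says exactly that no two channel gaps are consecutive.

On a staircase diagonal, $\rho=0$ reads

$$
2\theta-\theta'-\theta''=-1, \tag{13}
$$

where $\theta'$ is the value on the other diagonal of the staircase and $\theta''$ is the value on the adjacent filled diagonal. If a channel gap lies beyond that filled diagonal, then $\theta=\eta$ and $\theta''=(t+\eta)/2$, so (13) requires $\theta'=0$. If a staircase lies beyond it, then $\theta=\theta''=0$, so (13) requires $\theta'=1$.

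For $\eta=0$, every staircase must therefore lie between two channel gaps. This is pattern III. For $\eta=1$, every staircase must adjoin exactly one channel gap. This is pattern I III. Conversely, these states have $Y=0$: the amount $\{16,88\}$ per vacancy is exhausted by four particles costing $2u$ each and four halo sites costing $h$ each. Statement (i) is proved.

We now move away from $f_0$ and prove (ii). Since $\beta$ increases with $R$, we may take $R$ much larger than the stripe periods and the ranges of $\phi$, $\rho$ and $\sigma$. As $\phi$ is bounded, (5) and (6) give

$$
\varepsilon=\varepsilon_0+\overline\sigma+U+O(|\delta|),\qquad U=N^{-1}\langle\rho-\delta,K^{-1}(\rho-\delta)\rangle , \tag{14}
$$

where the bar denotes a site average.

Every irregular site lies within a fixed distance of a site where $\sigma$ or $\rho$ is nonzero. Otherwise a subsequence of counterexamples would converge to a configuration that has $\sigma\equiv\rho\equiv0$ but is not ideal. Since $\sigma$ and $\rho$ take finitely many values,

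$$
\overline\sigma+\overline{\rho^2}\ge c\beta . \tag{15}
$$

Spread each $\rho_x$ uniformly over the unit cell centered at $x$. *If a circle meets only cells of regular sites, the residual charge $Z$ inside it is an integer multiple of $q_*$.* To see this, note that overlapping neighborhoods along the circle fix a common set of filled diagonals. Choose an ideal state $n^0$ with these diagonals, and put $m=n-n^0$. Then $\rho=m-K(\phi-\phi^0)$. Thus $Z$ is an integer minus the sum of the differences of $\phi-\phi^0$ over the bonds leaving the disc.

Without channels this sum vanishes. With channels, $m$ is nonzero near the circle only on channel sites. There $\phi-\phi^0=m/4$, because $(\kappa+t+v)/s=1/4$, while $\phi=\phi^0$ on the other nearby sites. Group the bonds at channel sites into the plaquettes whose diagonals lie along a channel. In each such plaquette, an even number of bonds leave the disc, and both channel sites have the same $|m|$. The sum is therefore a multiple of $1/2$, as asserted. These half charges are the analogue of those in Hubbard's chains [1].

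Let $U_c$ be the minimum of $N^{-1}\int|\mathbf E|^2$ over periodic fields with $\nabla\cdot\mathbf E=\rho-\delta$. Then

$$
U_c\le U\le U_c+C\,\overline{\rho^2}. \tag{16}
$$

For the first inequality, interpolate each component of the lattice field linearly across each cell. For the second, keep only the Fourier modes of $U_c$ in the first Brillouin zone, where both kernels equal $|k|^{-2}+O(1)$.

We use a decomposition into discs of the type introduced by Fefferman and de la Llave [14]. Let $\Gamma(r)$ be the variance of $Z$ for a disc of radius $r$ with a uniformly distributed center. The Fourier transform of the disc is $2\pi rJ_1(kr)/k$, and $\int_0^\infty J_1(x)^2\,dx/x=1/2$. Hence

$$
U_c=\frac1{2\pi^2}\int_0^\infty\Gamma(r)\,\frac{dr}{r^3}. \tag{17}
$$

For $r<1/4$, at least a quarter of the discs lie inside a single cell. This range contributes at least $(\overline{\rho^2}-\delta^2)/256$.

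For $r\ge1$, at most a fraction $Cr\beta$ of the circles meet an irregular cell. All the others obey $Z^2\ge q_*|Z|$, and the exceptional ones obey $Z^2\ge q_*|Z|-1/4$. The mean of $Z$ is $\pi r^2\delta$, so

$$
\Gamma(r)\ge\pi q_*|\delta|r^2-\pi^2\delta^2r^4-Cr\beta .
$$

Integrating from a fixed $r_1\ge1$ to $|\delta|^{-1/2}$ gives

$$
U\ge\frac{\overline{\rho^2}-\delta^2}{256}+\frac{q_*|\delta|}{2\pi}\ln\frac{|\delta|^{-1/2}}{r_1}-\frac{|\delta|}4-\frac{C\beta}{r_1}. \tag{18}
$$

Choose $r_1$ so large that the last term uses only half of the lower bound on $\overline\sigma+\overline{\rho^2}/256$ supplied by (15). Equation (2) follows.

For (3), put $M=|\delta|N$ and $\ell=|\delta|^{-1/2}$. Divide the torus into $M$ rectangles of area $\ell^2$ with sides of order $\ell$. This can be done with $\lfloor\sqrt M\rfloor$ rows containing nearly equal numbers of rectangles. Start from an ideal state whose channel particles, if any, occupy even columns, and change the particle number in each rectangle by $\operatorname{sgn}\delta$.

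If $q_*=1$, do this at one site near the center. If $q_*=1/2$, reverse the occupations along a channel segment well inside the rectangle, with an odd number of sites and length of order $\ell$. In both cases $\sigma$ and $\rho$ vanish outside $1/q_*$ cores of bounded size in each rectangle. Each core has charge $q_*\operatorname{sgn}\delta$. For the segment, this follows from inversion symmetry about its midpoint.

Build a trial field in each rectangle from three parts. A bounded field near each core turns its charge into a uniform unit disc. A radial field, of magnitude $q_*/2\pi r$ for $1<r<c\ell$, carries this charge to the annulus $c\ell<r<2c\ell$. The remaining density is neutral and of order $\ell^{-2}$. Integrating it along the two axes gives a field of order $1/\ell$ with no flux through the boundary.

The cross terms are $O(1)$, so each rectangle contributes $(q_*/2\pi)\ln\ell+O(1)$ to $\int|\mathbf E|^2$. Equations (14) and (16) now give (3), completing (ii). Since the entropy is at most $N\ln2$, the same bounds show that the thermal average of $\beta$ at temperature $T$ is $O(|\delta|+T)$.

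It remains to prove (iii). Suppose that $k\ge1$ blocks of the stacking differ from the ideal unit, which is I for $f_0=1/3$ and II for $f_0=2/5$. Each such block produces a separation of filled diagonals that does not occur in the ideal state. This separation is 2 or 4 in the first case, and 4 or 6 in the second. Hence $\beta\ge k/L$. Since $K\le8$, Eq. (15) gives

$$
\overline\sigma+U\ge c\,k/L-\delta^2/8 . \tag{19}
$$

This proves (4) unless $k/L$ is small.

For small $k/L$, at least half of the diagonals lie in at most $k$ runs on which $\rho=0$. Keeping only the Fourier modes that are constant along the diagonals gives

$$
U\ge\frac1{2L}\sum_{a=1}^{L}E_a^2 ,
$$

where $E$ has zero mean and $E_a-E_{a-1}$ is the mean of $\rho-\delta$ on diagonal $a$. On a run of length $p$, $E_a$ has slope $-\delta$, so the run contributes at least $\delta^2p(p^2-1)/12$ to the sum. Convexity then yields

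$$
U\ge c\,\delta^2(L/k)^2-C\delta^2 . \tag{20}
$$

At least one of $k/L$ and $\delta^2(L/k)^2$ is no smaller than $|\delta|^{2/3}$, which proves (4).

Comparison with (3) shows that the sequences $\mathrm I^{l}\,\mathrm{III}$, $\mathrm{II}^{m}\,\mathrm{III}$ and $\mathrm{II}^{n}\,\mathrm{IV}$ of Ref. [9] eventually lose to point defects. The neighborhoods of $1/3$ and $2/5$ thus resemble the dilute vacancy regime studied near $1/2$ [15]. We have not evaluated $\delta_0$, and it may be too small to have been resolved in existing simulations.

In summary, we have found all ground states of the square-lattice LCG at $f=7/20$, $5/14$ and $2/5$. Channel states, including the composite pattern I III, are true ground states, which decides the disagreement between Refs. [9] and [10] on their existence. Their local order persists on intervals of filling, where the energy cusp reflects defects of charge $1/2$. Sufficiently close to $1/3$ and $2/5$, however, no stacking of the four basic patterns accommodates the excess charge optimally. The exact ground states at other fillings, including pattern IV at $9/22$, and a proof of the two thermal transitions reported in Refs. [8,9] remain open.

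---

[1] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[2] G. I. Watson, arXiv:cond-mat/9608155; K. Haller and T. Kennedy, arXiv:cond-mat/0004104.

[3] N. Bouman, J. Draisma and J. van Leeuwaarden, SIAM J. Discrete Math. **27**, 1295 (2013); D. Brosch and E. de Klerk, arXiv:1908.00872.

[4] S. E. Korshunov, arXiv:1112.3723, Appendix B.

[5] S. Teitel and C. Jayaprakash, Phys. Rev. Lett. **51**, 1999 (1983).

[6] C. Li, A. R. Kaczmarek, O. Lesser, M. W. Olszewski and K. C. Nowack, arXiv:2611.12548.

[7] T. C. Halsey, Phys. Rev. B **31**, 5728 (1985).

[8] P. Gupta, S. Teitel and M. J. P. Gingras, Phys. Rev. Lett. **80**, 105 (1998).

[9] S. J. Lee, J.-R. Lee and B. Kim, Phys. Rev. Lett. **88**, 025701; arXiv:cond-mat/0104410.

[10] L. Rademaker, Y. Pramudya, J. Zaanen and V. Dobrosavljević, arXiv:1306.4765.

[11] A.-G. Penner, K. Flensberg, L. I. Glazman and F. von Oppen, arXiv:2306.09500.

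[12] W. Holsztyński and J. Slawny, Commun. Math. Phys. **61**, 177 (1978).

[13] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[14] C. Fefferman and R. de la Llave, Rev. Mat. Iberoamericana **2**, 119 (1986).

[15] M. Franz and S. Teitel, arXiv:cond-mat/9409007.
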